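# A Cauchy–Schwarz proof of Kargin's inequality for densities of free convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin proved that if a pair of probability measures $(\mu_1,\mu_2)$ is smooth at a point, then moving both measures by at most $s$ in the Lévy metric changes the density of $\mu_1\boxplus\mu_2$ at that point by $O(s)$. We derive this theorem, under its original hypotheses, from one algebraic identity and the Cauchy–Schwarz inequality. The proof starts from the subordination equations. It uses no Newton iteration, no fixed point theorem and no regularity theory of free convolutions.

## 1. Introduction

The free convolution $\mu_1\boxplus\mu_2$ is the law of a sum of two free self-adjoint random variables with laws $\mu_1$ and $\mu_2$ [12]. In [6], this operation was shown to be Lipschitz in the Lévy metric. In [9], Kargin showed that at suitable points the density of $\mu_1\boxplus\mu_2$ obeys a Lipschitz bound too, and he deduced several local limit theorems. The purpose of this paper is to give a short and elementary proof of his bound.

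We begin with the definitions. For a probability measure $\mu$ on $\mathbb R$, let
$$
m_\mu(w)=\int\frac{\mu(dt)}{t-w},\qquad w\in\mathbb C\setminus\mathbb R,
$$
be its Stieltjes transform. It never vanishes, since $\Im m_\mu(w)$ has the sign of $\Im w$.

The only fact from free probability that we need is the description of $\boxplus$ by subordination ([7], [3, Theorem 4.1]), which is taken as the definition in [9]. There is a unique pair of analytic self-maps $\omega_1,\omega_2$ of the upper half-plane $\mathbb C^+$ such that $\Im\omega_j(z)\ge\Im z$, $\omega_j(i\eta)/(i\eta)\to1$ as $\eta\to\infty$, and
$$
m_{\mu_1\boxplus\mu_2}(z)=m_{\mu_1}(\omega_1(z))=m_{\mu_2}(\omega_2(z))=\frac1{z-\omega_1(z)-\omega_2(z)}.\tag{1}
$$
We write $\omega_\mu=(\omega_{\mu,1},\omega_{\mu,2})$ for this pair, and $\omega_\nu$ for the pair associated with measures $(\nu_1,\nu_2)$.

**Definition 1.1** ([9]). The pair $(\mu_1,\mu_2)$ is *smooth* at $x\in\mathbb R$ if

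(i) the limits $a_j=\lim_{\eta\downarrow0}\omega_{\mu,j}(x+i\eta)$, $j=1,2$, exist and lie in $\mathbb C^+$;

(ii) $k_\mu(x):=\dfrac1{m_{\mu_1}'(a_1)}+\dfrac1{m_{\mu_2}'(a_2)}-(x-a_1-a_2)^2\neq0$.

Under (i) we can pass to the limit in (1) and define
$$
M:=m_{\mu_1}(a_1)=m_{\mu_2}(a_2)=\frac1{x-a_1-a_2},\qquad
\kappa:=\prod_{j=1}^2\left(\frac{m_{\mu_j}'(a_j)}{M^2}-1\right).\tag{2}
$$
Expanding the product gives $1-\kappa=M^{-2}m'_{\mu_1}(a_1)\,m'_{\mu_2}(a_2)\,k_\mu(x)$. Hence (ii) implies $\kappa\ne1$, and this is the form in which we use it. (If exactly one of the two derivatives vanishes, so that $k_\mu(x)=\infty$, then $\kappa\neq1$ as well.)

**Definition 1.2.** Let $F_\mu$ denote the distribution function of $\mu$. The *Lévy distance* $d_L(\mu,\nu)$ is the infimum of those $s>0$ for which $F_\nu(t-s)-s\le F_\mu(t)\le F_\nu(t+s)+s$ for all $t$.

The result to be proved is Theorem 1.3 of [9].

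**Theorem 1.3** (Kargin). *Let $(\mu_1,\mu_2)$ be smooth at $x$. There are $s_0,c>0$, determined by $\mu_1,\mu_2$ and $x$, with the following property. If $\nu_1,\nu_2$ are probability measures and $d_L(\mu_j,\nu_j)<s\le s_0$ for $j=1,2$, then $\nu_1\boxplus\nu_2$ is absolutely continuous near $x$, with a continuous density $f_{\nu_1\boxplus\nu_2}$, and*
$$
|f_{\nu_1\boxplus\nu_2}(x)-f_{\mu_1\boxplus\mu_2}(x)|<cs.
$$

Nothing is assumed about supports or moments. The proof shows that $s_0$ and $c$ depend only on positive lower bounds for $\Im a_1$, $\Im a_2$, $|M|$ and $|1-\kappa|$. It also shows that the densities are uniformly Lipschitz on a neighborhood of $x$ that does not depend on $(\nu_1,\nu_2)$.

The difficulty is that $\omega_\nu(z)$ is not known in advance to be near $a=(a_1,a_2)$, so one cannot simply linearize (1). In [9], a solution of the perturbed system is therefore constructed by the Newton–Kantorovich theorem, from bounds on the inverse Jacobian and the second derivative. It is then identified with $\omega_\nu(z)$ by a fixed point theorem from [3]. Finally, Belinschi's theorems [2] on boundary values and singular parts are used to pass to densities. Bao, Erdős and Schnelli [1] verified the smoothness assumption in the bulk for compactly supported measures, and followed Kargin's argument to obtain their version of the inequality [1, Theorem 2.7]. The same method is used in [8]. Heins's theorem on the convergence of Denjoy–Wolff points, applied to subordination in [4], gives continuity statements but no rate.

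Our proof compares $a$ and $b=\omega_\nu(z)$ directly. To each point $p$ we attach a random variable $U_p$, a product of two independent centered resolvents. A single identity computes all the expectations $\mathbb E\,U_pU_q$. Applied to $\mathbb E|U_a|^2$, $\mathbb E|U_b|^2$ and $\mathbb E\,U_a\overline{U_b}$, it shows that $U_b$ is close to $U_a$ in $L^2$, wherever $b$ may lie. Therefore $\mathbb E\,U_aU_b$ is close to $\mathbb E\,U_a^2\approx\kappa\neq1$. By the same identity, this can happen only if a coordinate of $b$ is close to the corresponding coordinate of $a$.

Several ingredients have precedents. Centered resolvents and the product of their $L^2$ norms were used by Lehner [10], and later in [5], to locate spectra. For a single measure, the computation in Lemma 2.2 is the classical Gram representation of a Pick kernel. Comparing two solutions of a self-consistent equation by Cauchy–Schwarz is a familiar way to prove uniqueness in random matrix theory; see [11]. The step that I have not seen elsewhere is the use of the mixed term $\mathbb E\,U_a\overline{U_b}$ to dispense with a priori information on $b$.

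The identity also makes the hypothesis easier to check. For compactly supported measures, the following fact is due to Bao, Erdős and Schnelli [1, Section 3].

**Proposition 1.4.** *Suppose that condition (i) holds at $x$ and that the support of $\mu_1$ or of $\mu_2$ has more than two points. Then $\kappa\ne1$, and the conclusion of Theorem 1.3 holds.*

Section 2 contains the whole proof of Theorem 1.3. Proposition 1.4 is proved in Section 3, an application to uniform convergence of densities is given in Section 4, and Section 5 sums up.

## 2. Proof of Theorem 1.3

The Lévy distance enters only through the following standard estimate.

**Lemma 2.1.** *Let $d_L(\mu,\nu)<s$, and let $\varphi:\mathbb R\to\mathbb C$ be a $C^1$ function whose derivative is bounded and integrable. Then*
$$
\left|\int\varphi\,d\mu-\int\varphi\,d\nu\right|\le s\left(\|\varphi'\|_1+2\|\varphi'\|_\infty\right).
$$

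*Proof.* Integration by parts bounds the left side by $\int|\varphi'|\,|F_\mu-F_\nu|\,dt$. Definition 1.2 gives $|F_\mu(t)-F_\nu(t)|\le s+\nu((t-s,t+s])$, and $\int\nu((t-s,t+s])\,dt=2s$. ∎

Fix $\nu_1,\nu_2$ and write $m_j=m_{\nu_j}$. Let $X_1,X_2$ be classically independent random variables with laws $\nu_1,\nu_2$. For $p=(p_1,p_2)\in(\mathbb C\setminus\mathbb R)^2$, define the bounded random variable
$$
U_p=\prod_{j=1}^2\left(\frac1{m_j(p_j)\,(X_j-p_j)}-1\right)
$$
and the numbers
$$
Z_1(p)=p_1+p_2+\frac1{m_2(p_2)},\qquad Z_2(p)=p_1+p_2+\frac1{m_1(p_1)}.
$$
Replacing $p$ by $\bar p$ conjugates $U_p$ and $Z_j(p)$. By (1),
$$
Z_1(\omega_\nu(z))=Z_2(\omega_\nu(z))=z,\qquad z\in\mathbb C^+.\tag{3}
$$

**Lemma 2.2.** *If $p_1\ne q_1$ and $p_2\ne q_2$, then*
$$
\mathbb E\,U_pU_q=\prod_{j=1}^2\left(1-\frac{Z_j(p)-Z_j(q)}{p_j-q_j}\right).\tag{4}
$$
*In addition, $\mathbb E\,U_p^2=\prod_{j=1}^2\bigl(m_j'(p_j)/m_j(p_j)^2-1\bigr)$.*

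*Proof.* Each fraction in the definition of $U_p$ has mean $1$. By independence,
$$
\mathbb E\,U_pU_q=\prod_{j=1}^2\left(\frac{\mathbb E\,[(X_j-p_j)^{-1}(X_j-q_j)^{-1}]}{m_j(p_j)\,m_j(q_j)}-1\right).
$$
For $q=p$ this is the second claim. If $p_1\neq q_1$, partial fractions show that the factor with $j=1$ equals
$$
\frac{m_1(p_1)-m_1(q_1)}{(p_1-q_1)\,m_1(p_1)\,m_1(q_1)}-1=\frac{(p_2-q_2)-(Z_2(p)-Z_2(q))}{p_1-q_1}.
$$
The other factor is obtained by exchanging the indices $1$ and $2$. Multiplying the two and swapping their denominators gives (4). ∎

**Proposition 2.3.** *Assume (i) and $\kappa\ne1$. There are $r,C>0$, determined by $\mu_1,\mu_2$ and $x$, such that if $d_L(\mu_j,\nu_j)<s\le r$ for $j=1,2$, then $m:=m_{\nu_1\boxplus\nu_2}$ satisfies*
$$
|m(z)-M|\le C(s+|z-x|),\qquad |m(z)-m(z')|\le C|z-z'|\tag{5}
$$
*for all $z,z'$ in the half-disc $D=\{z\in\mathbb C^+:|z-x|<r\}$.*

*Proof of Theorem 1.3.* Take $s_0=r$. By the second inequality in (5), $m$ extends to a Lipschitz function on $\overline D$. The measures $\pi^{-1}\Im m(t+i\eta)\,dt$ converge weakly to $\nu_1\boxplus\nu_2$ as $\eta\downarrow0$. Hence on $(x-r,x+r)$ this measure is absolutely continuous, with the Lipschitz density $\pi^{-1}\Im m(t)$. Letting $z\to x$ in the first inequality, we get
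$$
|f_{\nu_1\boxplus\nu_2}(x)-\pi^{-1}\Im M|\le Cs/\pi.
$$
This applies to $\nu_j=\mu_j$ with arbitrarily small $s$, so $\pi^{-1}\Im M=f_{\mu_1\boxplus\mu_2}(x)$. The theorem follows with $c=C$. ∎

*Proof of Proposition 2.3.* Constants in $O(\cdot)$ depend only on $\mu_1,\mu_2$ and $x$, and $r$ is chosen sufficiently small in terms of the same data.

Lemma 2.1, applied to $(t-a_j)^{-1}$ and $(t-a_j)^{-2}$, gives $m_j(a_j)=M+O(s)$ and $m_j'(a_j)=m_{\mu_j}'(a_j)+O(s)$. Since $M\neq0$, it follows from (2) and Lemma 2.2 that
$$
Z_j(a)=x+O(s),\qquad \mathbb E\,U_a^2=\kappa+O(s).\tag{6}
$$

*Step 1: the random variables are close.* Let $z\in D$ and $b=\omega_\nu(z)$. We apply (4) to the pairs $(a,\bar a)$, $(a,\bar b)$ and $(b,\bar b)$. For the first two pairs, the numerators in (4) are $O(r)$ by (3) and (6), because $x$ is real. The denominators $a_j-\bar a_j$ and $a_j-\bar b_j$ have imaginary part at least $\Im a_j$. For the third pair we use (3) and $\Im b_j\ge\Im z$. We obtain
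$$
\mathbb E|U_a|^2=1+O(r),\qquad
\mathbb E\,U_a\overline{U_b}=1+O(r),\qquad
\mathbb E|U_b|^2=\prod_{j=1}^2\Bigl(1-\frac{\Im z}{\Im b_j}\Bigr)\le1.
$$
Expanding the square gives $\mathbb E|U_a-U_b|^2=O(r)$.

*Step 2: the points are close.* Let $p,q\in\{a\}\cup\omega_\nu(D)$. By Cauchy–Schwarz and Step 1,
$$
|\mathbb E\,U_pU_q-\mathbb E\,U_a^2|\le\|U_p-U_a\|_2\|U_q\|_2+\|U_a\|_2\|U_q-U_a\|_2=O(\sqrt r).
$$
In view of (6), for small $r$ we have $|\mathbb E\,U_pU_q-1|\ge|1-\kappa|/2$. Define $\gamma>0$ by $2\gamma+\gamma^2=|1-\kappa|/2$. Then the two fractions in (4) cannot both have modulus less than $\gamma$. Thus
$$
|p_j-q_j|\le\gamma^{-1}|Z_j(p)-Z_j(q)|\quad\text{for at least one }j\in\{1,2\}.\tag{7}
$$
If $p_j=q_j$ for some $j$, then (4) does not apply, but (7) is trivial.

*Step 3: the Stieltjes transforms are close.* We use the elementary bound
$$
|m_j(v)-m_j(w)|\le\frac{|v-w|}{\Im v\,\Im w},\qquad v,w\in\mathbb C^+.\tag{8}
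$$
First take $(p,q)=(a,b)$ in (7), where $b=\omega_\nu(z)$ and $z\in D$. By (3) and (6), there is an index $j$ with $b_j=a_j+O(s+|z-x|)$. For small $r$ this gives $\Im b_j\ge\frac12\Im a_j$, so by (1) and (8),
$$
m(z)=m_j(b_j)=m_j(a_j)+O(s+|z-x|)=M+O(s+|z-x|).
$$
This is the first inequality in (5). It implies $b_1+b_2=z-1/m(z)=a_1+a_2+O(r)$, so both coordinates of $b-a$ are $O(r)$. Hence, for small $r$, we have $\Im\omega_{\nu,j}\ge\frac12\Im a_j$ on $D$ for both indices.

Now take $(p,q)=(\omega_\nu(z),\omega_\nu(z'))$ in (7). By (3), $|p_j-q_j|\le\gamma^{-1}|z-z'|$ for some $j$. Since $m(z)-m(z')=m_j(p_j)-m_j(q_j)$, the bound (8) gives the second inequality in (5). ∎

## 3. Proof of Proposition 1.4

Apply Lemma 2.2 with $\nu_j=\mu_j$. Then $Z_j(a)=x$ is real, so $\mathbb E|U_a|^2=1$, while $\mathbb E\,U_a^2=\kappa$. Consequently,
$$
\Re(1-\kappa)=2\,\mathbb E(\Im U_a)^2.
$$
Suppose that $\kappa=1$. Write $U_a=u_1(X_1)u_2(X_2)$, where $u_j(t)=M^{-1}(t-a_j)^{-1}-1$. Then $U_a$ is almost surely real, and by continuity $u_1(t_1)u_2(t_2)$ is real for all $t_j\in\operatorname{supp}\mu_j$. Since $\mathbb E|U_a|^2=1$, some $t_2\in\operatorname{supp}\mu_2$ has $u_2(t_2)\ne0$. So $u_1$ maps $\operatorname{supp}\mu_1$ into a line.

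But $u_1$ is a Möbius transformation with a nonreal pole, and so it maps $\mathbb R$ injectively into a circle. Therefore $\operatorname{supp}\mu_1$ has at most two points. By symmetry the same is true of $\operatorname{supp}\mu_2$, contrary to the assumption. Hence $\kappa\neq1$. Section 2 used only this fact and (i), so the conclusion of Theorem 1.3 holds. ∎

## 4. An application

Local limit theorems such as those in [9] call for convergence of densities that is uniform on an interval. This follows from the Lipschitz bound in (5).

**Corollary 4.1.** *Let $\mu_j^{(n)}\to\mu_j$ weakly for $j=1,2$, and let $(\mu_1,\mu_2)$ be smooth at every point of a compact set $J$. Then for large $n$ the measure $\mu_1^{(n)}\boxplus\mu_2^{(n)}$ is absolutely continuous near $J$, and its density converges to $f_{\mu_1\boxplus\mu_2}$ uniformly on $J$.*

*Proof.* Weak convergence means that $d_L(\mu_j,\mu_j^{(n)})\to0$. Cover $J$ by finitely many of the intervals $(x-r,x+r)$ given by Proposition 2.3. For large $n$, the densities exist on each of these intervals and have a Lipschitz constant independent of $n$. They converge at each point of $J$ by Theorem 1.3, and equicontinuity makes the convergence uniform. ∎

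## 5. Conclusion

Kargin's inequality follows from identity (4) and the Cauchy–Schwarz inequality. The perturbed subordination functions do not have to be constructed again or located beforehand, because the denominators $a_j-\bar b_j$ stay away from zero for all $b_j\in\mathbb C^+$. The closeness of $\nu_j$ to $\mu_j$ is needed only to control the four numbers $m_{\nu_j}(a_j)$ and $m'_{\nu_j}(a_j)$, $j=1,2$.
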